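\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\e}{\mathbf e}
\begin{document}

\title{Approximately transitive mixing Poisson suspensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A mixing Poisson suspension with simple spectrum is constructed which is approximately transitive in the sense of Connes and Woods. As consequences, the Poisson suspension of a generic infinite measure preserving transformation is approximately transitive, and so are some mixing $\alpha$-stable processes for each $0<\alpha<2$.
\end{abstract}

\maketitle

\section{Introduction}

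Let $S=(S_g)_{g\in G}$ be a measure preserving action of a group $G$ on a standard probability space $(\Omega,\mathbb P)$. For a probability $\nu$ on $\Omega$ and a finitely supported probability $\lambda$ on $G$, put
$$
\lambda*\nu:=\sum_{g}\lambda(g)\,\nu\circ S_g^{-1}.
$$
The action is \emph{approximately transitive} (AT) if, given probabilities $\nu_1,\dots,\nu_l\ll\mathbb P$ and $\epsilon>0$, one can find a single probability $\nu\ll\mathbb P$ and $\lambda_1,\dots,\lambda_l$ with
$$
\|\nu_i-\lambda_i*\nu\|<\epsilon,\qquad i=1,\dots,l.
$$
Here and below $\|\nu-\nu'\|:=\sup_A|\nu(A)-\nu'(A)|$. Connes and Woods introduced this property to characterize the flows of weights of Araki--Woods factors \cite{CW1}. They later related it to boundaries of time dependent random walks \cite{CW2}. Transformations of rank one, and more generally of funny rank one, are AT. Every AT transformation is ergodic and has zero entropy (see \cite{CW1}, \cite{DQ}, \cite{AL}).

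We study this property for systems of probabilistic origin: Poisson suspensions and stationary infinitely divisible processes. The earlier results on such systems that we know of are all negative:
\begin{itemize}
\item[---] a Gaussian transformation is never of local rank one \cite{dR};
\item[---] a non-rigid Poisson suspension is not of rank one and, as Ryzhikov observed, its local rank is zero \cite[Appendix]{PR};
\item[---] some mixing Gaussian transformations of zero entropy are not AT \cite{AL}.
\end{itemize}
They leave the following questions unanswered:
\begin{itemize}
\item[\bf(Q1)] can a Poisson suspension, or a non-trivial infinitely divisible process, be AT?
\item[\bf(Q2)] can it be AT and mixing?
\end{itemize}
These are the AT counterparts of the rank problems treated in \cite{dR} and \cite{PR}. By the second result quoted above, an example for (Q2) cannot be obtained from Rokhlin towers. We answer both questions affirmatively.

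\begin{main}
There is a rank-one transformation $T$, preserving an infinite measure, with the following properties.
\begin{enumerate}
\item[(i)] The Poisson suspension $T_*$ is AT, is mixing of all orders and has a simple spectrum.
\item[(ii)] For every $\sigma$-finite standard measure space $M$, all non-zero powers of $(T\times\Id_M)_*$ are AT and mixing of all orders.
\end{enumerate}
\end{main}

It follows that every infinitely divisible law without Gaussian part is the marginal of a mixing AT infinitely divisible process. It also follows that AT is generic among Poisson suspensions, and that the flow of weights of an Araki--Woods factor can be a mixing Poisson suspension. We do not settle (Q1) for Gaussian processes.

The proof relies on the following tools:
\begin{itemize}
\item the $(C,F)$-construction \cite{dJ}, \cite{Da};
\item the nearly perfect codes of Preparata \cite{Pr};
\item concealing a sum by shuffling its summands with random ones, an idea from \cite{IKOS};
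\item polynomial weak limits of powers of the Koopman operator, and the method of forcing mixing while retaining a simple spectrum \cite{Ry}, \cite{Da}.
\end{itemize}

Sections 1 and 2 contain a criterion for AT, basic facts on Poisson suspensions and an estimate of correlations for $(C,F)$-systems.

The core of the paper is Section 3. There we construct a set $D\subset\Z$ and independent random integers $z_1,\dots,z_k$ with the following property. For any prescribed subfamily of the $z_j$, a common random shift, independent of all the $z_j$, moves this subfamily into $D$ and the other points out of $D$. Apart from this, the shifted points are almost uniform and almost independent. In cryptographic terms this is an additive randomized encoding \cite{HIKR}, and statistically secure encodings of this kind exist for all functions \cite{BEGI}. We need in addition that the sums are almost uniformly distributed and that $D$ has no approximate periods, so we give a separate construction.

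In Section 4 we use $D$ as the set of positions of the copies of a tower inside the next tower, and deduce AT. The Main Theorem is proved in Section 5 and its corollaries in Section 6. Section 7 lists remarks and remaining questions.

\section{Approximate transitivity and Poisson suspensions}

The AT property passes to factors: lift the densities of the $\nu_i$ and project $\nu$. An action is AT whenever its restriction to a subgroup is AT. We write $\mathbb P_Q$ for $\mathbb P(\cdot\mid Q)$.

\begin{lemma}\label{crit}
Let $\xi_1\le\xi_2\le\cdots$ be countable partitions which generate the $\sigma$-algebra of $\Omega$. Suppose that for infinitely many $n$ there are a finite family $\mathcal A_n$ of atoms of $\xi_n$, a probability $\nu_n\ll\mathbb P$ and finitely supported probabilities $\lambda_Q$ on $G$, $Q\in\mathcal A_n$, such that
$$
\mathbb P\Big(\bigcup\mathcal A_n\Big)>1-\frac1n\qquad\text{and}\qquad
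\|\lambda_Q*\nu_n-\mathbb P_Q\|<\frac1n\quad\text{for all }Q\in\mathcal A_n.
$$
Then $S$ is AT.
\end{lemma}

\begin{proof}
Let $\nu'\ll\mathbb P$ be a probability. By the martingale theorem, $\sum_{Q\in\xi_n}\nu'(Q)\mathbb P_Q\to\nu'$ in norm. Also $\nu'(\bigcup\mathcal A_n)\to1$ along the given $n$. Let $\lambda$ be the normalization of $\sum_{Q\in\mathcal A_n}\nu'(Q)\lambda_Q$. Then $\|\lambda*\nu_n-\nu'\|\to0$. Since $\nu_n$ does not depend on $\nu'$, we are done.
\end{proof}

Let $(X,\mu)$ be a non-atomic $\sigma$-finite standard measure space. Denote by $X^*$ the space of counting measures $\omega$ on $X$ and by $\mu^*$ the law of the Poisson process of intensity $\mu$. A $\mu$-preserving invertible transformation $T$ defines the \emph{Poisson suspension} $T_*\omega:=\omega\circ T^{-1}$, which preserves $\mu^*$. We put $U_T\phi:=\phi\circ T^{-1}$ for $\phi\in L^2(\mu)$. The transformation $T$ is \emph{of zero type} if $\mu(T^mA\cap B)\to0$ as $m\to\infty$ for all $A,B$ of finite measure. We will use the following standard facts (see \cite{Ro} for background).
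\begin{enumerate}
\item[(P1)] The restrictions of $\omega$ to disjoint sets are independent. If $0<\mu(A)<\infty$ then, given $\omega(A)=n$, the points of $\omega$ in $A$ are $n$ independent points, each uniformly distributed in $A$.
\item[(P2)] The laws of the Poisson processes of intensities $\mu|_A$ and $\mu|_{A'}$ are at distance at most $\mu(A\triangle A')$.
\item[(P3)] If $T$ is of zero type then $T_*$ is mixing of all orders.
\item[(P4)] The Koopman operator of $T_*$ is unitarily equivalent to $\exp U_T:=\bigoplus_{j\ge0}U_T^{\odot j}$, where $\odot$ denotes the symmetric tensor product.
\end{enumerate}

Let $\widehat T:=T\times\Id$ act on $X\times[0,\infty)$ with the measure $\widehat\mu:=\mu\times\mathrm{Leb}$. Every $\sigma$-finite standard measure space $M$ is a measure preserving image of a subinterval of $[0,\infty)$. Restricting configurations and taking their images, we obtain:
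\begin{enumerate}
\item[(P5)] $(T\times\Id_M)_*$ is a factor of $\widehat T_*$. In particular, so is $T_*$.
\end{enumerate}

\section{$(C,F)$-systems with infinite measure}

We use the $(C,F)$-formalism as presented in \cite{Da}, but without the condition that makes the measure finite. Let $F_n=\{0,\dots,h_n-1\}$ with $h_0=1$, and let $C_{n+1}\subset\Z_+$ be finite sets with $\#C_{n+1}>1$. We always require that
\begin{equation}\label{stand}
\begin{gathered}
|c-c'|\ge h_n\quad\text{for distinct }c,c'\in C_{n+1},\\
F_n+C_{n+1}\subset[0,h_{n+1}/2),\qquad (n+1)!\mid h_{n+1}.
\end{gathered}
\end{equation}
The pair $(C_{n+1},h_{n+1})$ is called the \emph{$n$-th stage}. Once $C_{n+1}$ is chosen, the second line of \eqref{stand} holds for every large multiple $h_{n+1}$ of $(n+1)!$.

Embed $X_n:=F_n\times C_{n+1}\times C_{n+2}\times\cdots$ into $X_{n+1}$ by adding the first two coordinates, and put $X:=\bigcup_nX_n$. The \emph{level} $[f]_n$, $f\in F_n$, consists of the points of $X_n$ with first coordinate $f$. Thus
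$$
[f]_n=\bigsqcup_{c\in C_{n+1}}[f+c]_{n+1}.
$$
The measure $\mu$ is given by $\mu([f]_n)=(\#C_1\cdots\#C_n)^{-1}$. The transformation $T$ adds $1$ to the first coordinate, so that $T[f]_n=[f+1]_n$ for $f<h_n-1$. It is conservative, ergodic and of rank one, and hence $U_T$ has a simple spectrum. Indicators of levels span a dense subspace of $L^2(\mu)$. By \eqref{stand}, $\mu(X_{n+1})\ge\frac32\mu(X_n)$, and so $\mu$ is infinite.

We measure the periodicity of the $n$-th stage by
$$
\kappa_n:=\max_{m\in\Z,\ |m|\ge h_n/2}\frac{\#\{(c,c')\in C_{n+1}^2: |c'-c-m|<h_n/2\}}{\#C_{n+1}}.
$$
Fix $l\ge0$. For $n\ge l$, let $\Sigma_n:=C_{l+1}+\dots+C_n$, with $\Sigma_l:=\{0\}$. Then $\Sigma_n\subset[0,h_n/2)$. Put
$$
\rho_n(m):=\frac{\#(\Sigma_n\cap(\Sigma_n+m))}{\#\Sigma_n}.
$$
We have $0\le\rho_n\le1$, $\rho_n(m)=0$ for $|m|\ge h_n/2$, and
\begin{equation}\label{rec}
\rho_{n+1}(m)=\frac1{\#C_{n+1}}\sum_{c,c'\in C_{n+1}}\rho_n(m-c'+c).
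\end{equation}
If $|m|<h_n/2$, only the terms with $c=c'$ can be non-zero, so $\rho_{n+1}(m)=\rho_n(m)$. Denote this stable value by $\rho(m)$. Decomposing $l$-levels into $n$-levels for large $n$, we get
\begin{equation}\label{corr}
\langle U_T^m1_{[f]_l},1_{[f']_l}\rangle=\mu([0]_l)\,\rho(m+f-f'),\qquad f,f'\in F_l,\ m\in\Z.
\end{equation}

\begin{lemma}\label{zero}
\begin{enumerate}
\item[(i)] If $n\ge l$ and $|m|+h_l\le h_n/2$, then the numbers \eqref{corr} are determined by $C_1,\dots,C_n$.
\item[(ii)] If $\kappa_n\to0$, then $T$ and $\widehat T$ are of zero type.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we have $\rho(m+f-f')=\rho_n(m+f-f')$. For (ii), let $n\ge l$ and $h_n/2\le|m|<h_{n+1}/2$. Then $\rho(m)=\rho_{n+1}(m)\le\kappa_n$ by \eqref{rec}. Hence $U_T^m\to0$ weakly, and the same holds for $U_T\otimes I$.
\end{proof}

\section{Random shifts which sort independent points}

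For a finite non-empty set $A$, let $m_A$ be the uniform distribution on $A$. This section is devoted to the following statement.

\begin{proposition}\label{key}
Let $q\ge3$ and $k\ge1$ be integers and let $\eta>0$. There are finite sets $D\subset W\subset\Z_+$ with $\#D>1$, probabilities $\zeta_1,\dots,\zeta_k$ on $W$, and finitely supported probabilities $\lambda_u$ on $\Z_+$, $u\in\{0,1\}^k$, such that:
\begin{enumerate}
\item[(i)] $q/2\le\#W/\#D\le2q$;
\item[(ii)] $\#(D\cap(D+n))\le\frac4q\#D$ for every integer $n\ne0$;
\item[(iii)] $\#(W\triangle(W+g))<\eta\#W$ whenever $\lambda_u(g)>0$ for some $u$;
\item[(iv)] for each $u$, if $g,z_1,\dots,z_k$ are independent with laws $\lambda_u,\zeta_1,\dots,\zeta_k$, then the law of $(g+z_1,\dots,g+z_k)$ is within $\eta$ of
$$
m_{D^{u_1}}\times\dots\times m_{D^{u_k}},\qquad\text{where }D^1:=D,\quad D^0:=W\setminus D.
$$
\end{enumerate}
\end{proposition}

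The proof needs three lemmas. The first is the existence of the punctured Preparata codes.

\begin{lemma}[\cite{Pr}; see also {\cite[Chapter 15]{MS}}]\label{prep}
Let $N=2^m-1$, where $m\ge4$ is even. There is a set $\mathcal P\subset(\Z/2\Z)^N$ of cardinality $2^{N+1}/(N+1)^2$ whose elements are at mutual Hamming distance at least $5$.
\end{lemma}

\begin{lemma}\label{pseudo}
Fix $q$. There are sets $E_p\subset\Z/p\Z$ such that, as $p\to\infty$,
$$
\frac{\#E_p}p\to\frac1q\qquad\text{and}\qquad
\max_{n\not\equiv0\ (\mathrm{mod}\ p)}\frac{\#(E_p\cap(E_p+n))}p\to\frac1{q^2}.
$$
\end{lemma}

\begin{proof}
Include each residue independently with probability $1/q$. The $p$ cardinalities in question have expectations $p/q$ and $p/q^2$ respectively. Each of them changes by at most $2$ when one residue is added or removed. By the bounded differences inequality \cite{Mc}, each deviates from its expectation by more than $p^{2/3}$ with probability at most $2\exp(-p^{1/3}/2)$. A union bound finishes the proof.
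\end{proof}

We write $E^1_p:=E_p$ and $E_p^0:=(\Z/p\Z)\setminus E_p$.

Let $N\ge3$ be a multiple of $k$, and let $s\ge1$. A \emph{pattern} is a sequence $\pi=(\pi_1,\dots,\pi_s)$ of two-element subsets of $\Z/N\Z$. The set $\Pi$ of all patterns has $\binom N2^s$ elements. For $A\in(\Z/N\Z)^s$, put
$$
\Pi(A):=\{\pi\in\Pi:A_t\in\pi_t\text{ for all }t\},\qquad
\sigma(A):=A_1+\dots+A_s\bmod k.
$$
We identify $\Z/k\Z$ with $\{1,\dots,k\}$. Say that $A$ and $B$ are \emph{apart} if $A_t\ne B_t$ for all $t$. In that case let $\pi(A,B):=(\{A_t,B_t\})_{t=1}^s$. The map $B\mapsto\pi(A,B)$ is a bijection from the set of $B$ apart from $A$ onto $\Pi(A)$. Moreover,
\begin{equation}\label{cross}
\Pi(A)\cap\Pi(B)=\{\pi(A,B)\}\qquad\text{if $A$ and $B$ are apart.}
\end{equation}
The next lemma says that $\pi(A,B)$ carries almost no information about $\sigma(B)$ (cf.\ \cite{IKOS}).

\begin{lemma}\label{hide}
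Fix $j\in\Z/k\Z$. Let $(A,B)$ be uniformly distributed over the pairs which are apart and satisfy $\sigma(B)=j$. Then the law of $\pi(A,B)$ is within $k2^{-s/2}$ of $m_\Pi$.
\end{lemma}

\begin{proof}
There are $2^s\#\Pi/k$ such pairs. So the density of the law with respect to $m_\Pi$ at $\pi=(\{a_t,b_t\})_t$ equals
$$
k2^{-s}\#\{B\in\pi_1\times\dots\times\pi_s:\sigma(B)=j\}
=\sum_\chi\overline{\chi(j)}\prod_{t=1}^s\frac{\chi(a_t)+\chi(b_t)}2,
$$
where $\chi$ runs over the characters of $\Z/k\Z$. The trivial character contributes $1$. If $\chi$ is non-trivial, the mean of $\chi(a)\overline{\chi(b)}$ over $a\ne b$ in $\Z/N\Z$ is $-1/(N-1)$. Hence the mean of $|\chi(a)+\chi(b)|^2/4$ is at most $1/2$, and the $\chi$-term has $L^2(m_\Pi)$-norm at most $2^{-s/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
The statement for $k+1$ implies the statement for $k$, so we assume that $k$ is odd.

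\smallskip
\emph{Step 1: parameters.} Choose successively:
\begin{itemize}
\item[---] $\delta$ with $0<\delta<\min(1/10,\eta/(7k))$;
\item[---] an integer $R\ge\max(2q,k^2/\delta)$;
\item[---] an integer $s$ with $k2^{-s/2}<\delta$;
\item[---] an integer $N=2^m-1$, with $m$ even, such that $k\mid N$, $N>\max(24q^2,ks/\delta)$ and
$$
\tau:=\Big(\frac{N(N-1)}{(N+1)^2}\Big)^s>1-\delta.
$$
\end{itemize}
The last choice is possible because $k$ is odd. Let $P$ be a large integer. In this proof $o(1)$ refers to $P\to\infty$, and it is uniform in all choices made below. Select pairwise distinct primes in $(P,2P]$, denoted
$$
p(i,t,a)\quad\text{and}\quad p(i,\pi),\qquad 1\le i\le R,\quad 1\le t\le s,\quad a\in\Z/N\Z,\quad\pi\in\Pi.
$$
Put
$$
r:=3RN^s,\qquad L:=(2P)^{r+1},\qquad H:=(2P)^{r+2}.
$$
Then $L=o(H)$, and every product of at most $r$ selected primes is $o(L)$. By the Chinese remainder theorem, we have:
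\begin{enumerate}
\item[$(*)$] if residues are prescribed modulo at most $r$ selected primes with product $p^*$, then an interval of length $\ell\ge L$ contains $(1+o(1))\ell/p^*$ integers with these residues.
\end{enumerate}

\emph{Step 2: the sets $D$ and $W$.} Let
$$
Y_i:=\prod_{t,a}\Z/p(i,t,a)\Z,
$$
and let $y_i:\Z\to Y_i$ be the reduction homomorphism. It involves $Ns\le N^s$ primes. Define $\e_A,\e_\pi\in Y_i$ as follows: the $(t,a)$-coordinate is $1$ if $a=A_t$, respectively if $a\in\pi_t$, and it is $0$ otherwise. Thus $\e_A+\e_B=\e_{\pi(A,B)}$ when $A$ and $B$ are apart.

We represent residues modulo $p$ by $0,\dots,p-1$. Let $\mathcal C_i$ consist of those $c\in Y_i$ for which
\begin{itemize}
\item[---] $c_{t,a}\le p(i,t,a)-2$ for all $t,a$, and
\item[---] for each $t$, the vector $(c_{t,a}\bmod2)_a$ lies in the code $\mathcal P$ of Lemma \ref{prep}.
\end{itemize}
The map $\mathcal C_i\times\Pi\ni(c,\pi)\mapsto c+\e_\pi$ is one-to-one. Indeed, the $t$-th parity vector of $c+\e_\pi$ differs from a word of $\mathcal P$ exactly on $\pi_t$. Since the minimal distance is at least $5$, this determines $\pi_t$.

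Denote the image of this map by $Y_i^\circ$, and write $\pi(y):=\pi$ for $y=c+\e_\pi$. Exactly half of the numbers $0,\dots,p-2$ are even, so
$$
\frac{\#Y_i^\circ}{\#Y_i}=\bigg(\frac{\#\mathcal P}{2^N}\binom N2\bigg)^s\prod_{t,a}\Big(1-\frac1{p(i,t,a)}\Big)=\tau+o(1).
$$
For $\iota\in\{0,1\}$, let
$$
D_i^\iota:=\big\{x\in[0,H)\cap\Z:\ y_i(x)\in Y_i^\circ\text{ and }(x\bmod p)\in E^\iota_p\text{ for }p=p(i,\pi(y_i(x)))\big\}.
$$
Put $\theta_1:=1/q$ and $\theta_0:=1-1/q$. By $(*)$ and Lemma \ref{pseudo},
\begin{equation}\label{size}
\#D_i^\iota=(\tau\theta_\iota+o(1))H.
\end{equation}
Finally, put
$$
W:=\bigsqcup_{i=1}^R\big(4^iH+\{0,\dots,H-1\}\big),\qquad D:=\bigsqcup_{i=1}^R\big(4^iH+D_i^1\big).
$$
For large $P$ we have $0.8H/q\le\#D_i^1\le1.1H/q$. This gives (i).

\smallskip
\emph{Step 3: proof of {\rm(ii)}.} The numbers $(4^i-4^{i'})H$, $i\ne i'$, are pairwise distinct non-zero multiples of $4H$. Hence, if $|n|\ge H$, at most one pair of intervals of $W$ contributes to $D\cap(D+n)$. In this case
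$$
\#(D\cap(D+n))\le\max_i\#D^1_i\le\frac{2\#D}R\le\frac{\#D}q.
$$

Now let $0<|n|<H$. We have to count the pairs $(i,x)$ with $x\in D_i^1$ and $x+n\in D^1_i$. Fix $i$ and the value $y=y_i(x)$. We may assume that both $y$ and $y+y_i(n)$ belong to $Y_i^\circ$. Let $\pi$ and $\pi'$ be their patterns.

If $\pi\ne\pi'$, or if $\pi=\pi'$ and $p(i,\pi)\nmid n$, then by $(*)$ and Lemma \ref{pseudo} there are at most $(q^{-2}+o(1))H/\#Y_i$ suitable $x$. In the remaining case $p(i,\pi)\mid n$, and we use the bound $(1+o(1))H/\#Y_i$.

Each pattern corresponds to at most $\#Y_i/\#\Pi$ values of $y$. Since $|n|<H\le P^{4r}$, at most $4r$ selected primes divide $n$. Also
$$
\frac{4r}{\#\Pi}=12R\Big(\frac2{N-1}\Big)^s\le\frac{24R}{N-1}\le\frac R{q^2}.
$$
Therefore $\#(D\cap(D+n))\le(2q^{-2}+o(1))RH$. For large $P$ this is at most $4\#D/q$.

\smallskip
\emph{Step 4: the measures.} To sample from $\zeta_j$, choose uniformly an index $i$, a vector $B$ with $\sigma(B)=j$, and an element $c\in\mathcal C_i$. Then choose $z'$ uniformly among the integers of $[0,H)$ such that
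\begin{equation}\label{zz}
y_i(z')=c+\e_B,\qquad z'\equiv0\pmod{p(i,\pi)}\quad\text{for all }\pi\in\Pi(B).
\end{equation}
The result is $z:=4^iH+z'$.

To sample from $\lambda_u$, do the following independently for each $i$. Choose $A^{(i)}\in(\Z/N\Z)^s$ uniformly. For every $B$ apart from $A^{(i)}$, put $\pi=\pi(A^{(i)},B)$ and choose, uniformly and independently,
$$
v(i,\pi)\in E_{p(i,\pi)}^{\,u_{\sigma(B)}}.
$$
After that, choose $g$ uniformly among the integers of $[0,L)$ such that, for all $i$,
\begin{equation}\label{gg}
y_i(g)=\e_{A^{(i)}},\qquad g\equiv v(i,\pi)\pmod{p(i,\pi)}\quad\text{for all }\pi\in\Pi(A^{(i)}).
\end{equation}

The system \eqref{zz} involves at most $2N^s$ primes, and \eqref{gg} involves at most $2RN^s$ primes. Both are solvable in the required intervals by $(*)$. Since $g<L=o(H)$, property (iii) holds for large $P$.

\smallskip
\emph{Step 5: proof of {\rm(iv)}.} Let $i_j,B^{(j)},c_j,z_j'$ be the choices which produce $z_j$. By the \emph{data} we mean all the choices of Step 4 except those of $g$ and the $z'_j$. Call the data \emph{good} if $i_1,\dots,i_k$ are distinct and $B^{(j)}$ is apart from $A^{(i_j)}$ for each $j$. They fail to be good with probability at most $k^2/R+ks/N\le2\delta$.

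Fix good data. Put $\pi^j:=\pi(A^{(i_j)},B^{(j)})$ and $v_j:=v(i_j,\pi^j)$. Consider the arithmetic progression
$$
\Lambda_j:=\{x\in\Z:\ y_{i_j}(x)=c_j+\e_{\pi^j},\quad x\equiv v_j\ (\mathrm{mod}\ p(i_j,\pi^j))\}.
$$
We claim that the conditional law of $(g+z_j')_{j=1}^k$ is within $o(1)$ of
\begin{equation}\label{prod}
m_{\Lambda_1\cap[0,H)}\times\dots\times m_{\Lambda_k\cap[0,H)}.
\end{equation}

Let $p_j^*$ be the product of the primes $p(i_j,\pi)$ over $\pi\in\Pi(B^{(j)})\setminus\{\pi^j\}$. The numbers $p^*_j$ are pairwise coprime because the $i_j$ are distinct. Together they involve at most $RN^s$ primes. By \eqref{cross}, none of these primes occurs in \eqref{gg}. So $(*)$ shows that the law of $(g\bmod p^*_j)_{j=1}^k$ is within $o(1)$ of the uniform one.

Given $g$, the variables $g+z_j'$ are independent. By \eqref{zz} and \eqref{gg}, $g+z_j'$ is uniform on
$$
\{x\in\Lambda_j\cap[g,g+H):\ x\equiv g\ (\mathrm{mod}\ p_j^*)\}.
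$$
Replacing $[g,g+H)$ with $[0,H)$ changes this law by $o(1)$, in view of $(*)$ and $L=o(H)$. The new law depends on $g$ only through $g\bmod p^*_j$. By $(*)$ again, the residue classes modulo $p^*_j$ cut $\Lambda_j\cap[0,H)$ into parts whose sizes agree up to a factor $1+o(1)$. Averaging over $g$ proves the claim.

Next we average \eqref{prod} over the good data with fixed $i_1,\dots,i_k$. Under this conditioning the triples $(\pi^j,c_j,v_j)$, $j=1,\dots,k$, are independent, since they come from disjoint groups of choices. By Lemma \ref{hide}, the law of $\pi^j$ is within $\delta$ of $m_\Pi$. Given $\pi^j$, the pair $(c_j,v_j)$ is uniform on $\mathcal C_{i_j}\times E^{u_j}_{p(i_j,\pi^j)}$, because $\sigma(B^{(j)})=j$.

If $\pi^j$ were exactly uniform, the average of $m_{\Lambda_j\cap[0,H)}$ would be supported on $D_{i_j}^{u_j}$. It would give each point of this set the mass
$$
(1+o(1))\,\frac1{\#Y^\circ_{i_j}}\cdot\frac1{\theta_{u_j}p}\cdot\frac{p\,\#Y_{i_j}}H=\frac{1+o(1)}{\tau\theta_{u_j}H},
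$$
where $p$ is the prime attached to the pattern of the point. Hence the conditional law of $(g+z_j)_j$ is within $k\delta+o(1)$ of the product of the uniform distributions on the sets $4^{i_j}H+D^{u_j}_{i_j}$.

Given that the data are good, $(i_1,\dots,i_k)$ is uniform over the tuples of distinct indices. Replacing it with a tuple of independent uniform indices costs at most $k^2/R\le\delta$. After this replacement the coordinates are independent. By \eqref{size}, the law of the $j$-th one is within $o(1)$ of the uniform distribution on
$$
\bigsqcup_i\big(4^iH+D_i^{u_j}\big).
$$
If $u_j=1$, this set is $D$. If $u_j=0$, it is a subset of $W\setminus D$ of relative size
$$
\frac{\tau\theta_0}{1-\tau\theta_1}+o(1)\ge1-2\delta+o(1).
$$
The total error is thus at most $2\delta+k\delta+\delta+2k\delta+o(1)$. This is less than $\eta$ for large $P$.
\end{proof}

\section{Stages which produce approximate transitivity}

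Let $T$ be a $(C,F)$-transformation and let $n\ge1$. The \emph{$n$-cells} are the sets
$$
[f]_n\times[a2^{-n},(a+1)2^{-n})\subset X\times[0,\infty),\qquad f\in F_n,\quad a=0,\dots,n2^n-1.
$$
Let $\xi_n$ be the partition of the configuration space according to the numbers of points in the $n$-cells. Every $n$-cell is a union of $(n+1)$-cells, and every set of finite measure is approximated by unions of cells. Hence the $\xi_n$ increase and generate the $\sigma$-algebra of $\widehat T_*$.

\begin{proposition}\label{stage}
Let $n\ge1$, and let $C_1,h_1,\dots,C_n,h_n$ be given. One can choose the $n$-th stage so that $\kappa_n\le1/n$ and the following holds, whatever the later stages are. For $\widehat T_*$ and $\mathbb P=\widehat\mu^*$ there exist $\mathcal A_n$, $\nu_n$ and $(\lambda_Q)_{Q\in\mathcal A_n}$ as in Lemma \ref{crit}, with every $\lambda_Q$ supported on $h_n\Z$.
\end{proposition}

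We call such a stage an \emph{AT-stage}.

\begin{proof}
Let $\epsilon:=1/n$. Denote by $e$ the number of $n$-cells and by $b$ their common measure. Both numbers are already determined. Choose $K_0$ so that, with probability greater than $1-\epsilon$, no $n$-cell contains more than $K_0$ points. Let $\mathcal A_n$ consist of the corresponding atoms of $\xi_n$.

Let $\Poi(t)$ denote a Poisson random variable with mean $t$, and put
$$
\psi(t):=\sup_{t'\ge t}\ \max_m\ \Pr(\Poi(t')=m).
$$
Then $\psi(t)\to0$ as $t\to\infty$. Choose successively an integer $q\ge4n$, an integer $K\ge\max(K_0,1)$ and $\eta>0$ such that
\begin{equation}\label{choice}
\begin{gathered}
e(b+K_0)\,\psi\big((q/2-1)b\big)<\epsilon/3,\\
e\Pr(\Poi(2qb)>K)<\epsilon/3,\qquad(2eqb+1)\eta<\epsilon/3.
\end{gathered}
\end{equation}
Apply Proposition \ref{key} with $k:=eK$. We label the $k$ indices by pairs $(\gamma,j)$, where $\gamma$ is an $n$-cell and $1\le j\le K$. Put
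$$
C_{n+1}:=h_nD.
$$
Take $h_{n+1}$ satisfying \eqref{stand} and so large that $F_n+h_n(W+g)\subset F_{n+1}$ for every $g$ in the support of any $\lambda_u$. Proposition \ref{key}(ii) gives $\kappa_n\le4/q\le1/n$.

For a cell $\gamma=[f]_n\times I$, let $Z_\gamma:=[f]_{n+1}\times I$. We denote the point $\widehat T^{h_nx}w$, where $w\in Z_\gamma$, by $(x,w)$. In these coordinates $\gamma=D\times Z_\gamma$, and $\widehat T^{h_ng}$ adds $g$ to the first coordinate. The sets $W\times Z_\gamma$ are pairwise disjoint, and each has measure
$$
d:=b\,\#W/\#D\in[qb/2,2qb].
$$
Let $\widehat W$ be their union.

Define $\nu_n$ as the law of the following random configuration, in which all ingredients are independent.
\begin{itemize}
\item[---] Outside $\widehat W$ it is a Poisson process of intensity $\widehat\mu$.
\item[---] In $W\times Z_\gamma$ it consists of the points $(z_{\gamma,j},w_{\gamma,j})$, $1\le j\le K_\gamma$. Here $z_{\gamma,j}$ has law $\zeta_{\gamma,j}$, the point $w_{\gamma,j}$ is uniform in $Z_\gamma$, and $K_\gamma$ is distributed as $\Poi(d)$ conditioned to be at most $K$.
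\end{itemize}
By (P1), $\nu_n\ll\widehat\mu^*$.

Let $Q\in\mathcal A_n$ be the atom on which each cell $\gamma$ contains $n_\gamma$ points. Put $u_{\gamma,j}:=1$ if $j\le n_\gamma$, and $u_{\gamma,j}:=0$ otherwise. Let $\lambda_Q$ be the law of $h_ng$, where $g$ has law $\lambda_u$. A configuration with law $\lambda_Q*\nu_n$ consists of the points $(g+z_{\gamma,j},w_{\gamma,j})$, $j\le K_\gamma$, together with a Poisson process on the complement of $\widehat T^{h_ng}\widehat W$. We compare this law with $\mathbb P_Q$ in three steps.

First, replace the latter Poisson process with an independent Poisson process on the complement of $\widehat W$. By (P2), applied conditionally on $g$, and Proposition \ref{key}(iii), the law changes by at most $ed\eta$.

Second, apply Proposition \ref{key}(iv). At a further cost of $\eta$, the points $(g+z_{\gamma,j},w_{\gamma,j})$ become independent. They are uniform in $\gamma$ for $j\le n_\gamma$, and uniform in $(W\times Z_\gamma)\setminus\gamma$ for $j>n_\gamma$.

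Third, by (P1) the measure $\mathbb P_Q$ has the same description, except that the number of points in $W\times Z_\gamma$ is distributed as $n_\gamma+\Poi(d-b)$. A Poisson law is unimodal, so its distance from its unit translate equals its largest atom. Writing $\Poi(d)$ as an independent sum of $\Poi(d-b)$ and $\Poi(b)$, we see that the laws of $\Poi(d)$ and $n_\gamma+\Poi(d-b)$ are at distance at most $(b+n_\gamma)\psi(d-b)$. The laws of $K_\gamma$ and $\Poi(d)$ are at distance $\Pr(\Poi(d)>K)$.

Summing these errors and using \eqref{choice}, we obtain $\|\lambda_Q*\nu_n-\mathbb P_Q\|<\epsilon$.
\end{proof}

\begin{corollary}\label{AT}
If infinitely many stages of $T$ are AT-stages, then every non-zero power of $\widehat T_*$ is AT.
\end{corollary}

\begin{proof}
Let $a\ne0$. By \eqref{stand}, $h_n\Z\subset a\Z$ for all large $n$. Apply Lemma \ref{crit} to the action of $a\Z$.
\end{proof}

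\section{Mixing AT suspensions with a simple spectrum}

A construction in which all stages from some point on are AT-stages already answers (Q1) and (Q2). To obtain a simple spectrum as well, we insert stages of a second kind. The next lemma is a version of a standard weak limit argument (cf.\ \cite{Ry}).

\begin{lemma}\label{simple}
Let $U$ be a unitary operator with a simple spectrum. Suppose that for each integer $a\ge0$ there is $c_a\in(0,1)$ such that $c_a(I+aU)$ is a weak limit of a sequence of powers of $U$. Then $\exp U$ has a simple spectrum.
\end{lemma}

\begin{proof}
By the spectral theorem, $\exp U$ acts in an $L^2$-space over the set of unordered tuples $(z_1,\dots,z_j)$, $j\ge0$, of points of the unit circle. It acts there as multiplication by $z_1\cdots z_j$. Weak convergence of contractions passes to their tensor powers and to direct sums of these powers. So the von Neumann algebra of $\exp U$ contains the multiplications by the functions
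$$
c_a^j\,(1+az_1)\cdots(1+az_j),\qquad a=0,1,2,\dots.
$$
The function with $a=0$ determines $j$. The others then determine the polynomial $\prod_i(1+xz_i)$, and hence the tuple. A countable family of Borel functions which separates points generates the Borel $\sigma$-algebra. Thus the von Neumann algebra is maximal Abelian.
\end{proof}

Let $a\ge0$ and $J\ge a+1$ be integers. We say that the $n$-th stage is \emph{of type $(a,J)$} if
$$
C_{n+1}=\{t_1,\dots,t_J\}\cup\{t_1+h_n+1\}\cup\{t_i+h_n:2\le i\le a+1\},\qquad t_i:=4^{i+1}h_n.
$$

\begin{lemma}\label{type}
For a stage of type $(a,J)$ we have $\kappa_n\le(a+4)/J$. If infinitely many stages are of this type, then along them
$$
U_T^{h_n+1}\to\frac{I+aU_T}{J+a+1}\quad\text{weakly.}
$$
\end{lemma}

\begin{proof}
The set $C_{n+1}$ splits into $J$ clusters of at most two points, with the $i$-th cluster contained in $[t_i,t_i+2h_n]$. The differences $t_i-t_{i'}$, $i\ne i'$, are pairwise distinct non-zero multiples of $16h_n$. So, for a given $m$, the pairs counted in $\kappa_n$ either all come from one pair of different clusters, or each lie within a single cluster. There are at most $4$ of them in the first case and at most $a+1$ in the second.

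Fix $l$ and $m$. For all large $n$ such that the $n$-th stage is of type $(a,J)$, formula \eqref{rec} gives
$$
\rho(h_n+1+m)=\rho_{n+1}(h_n+1+m)=\frac{\rho(m)+a\rho(m+1)}{J+a+1}.
$$
It remains to apply \eqref{corr}.
\end{proof}

These weak limits are incompatible with zero type. Following the method of \cite{Ry} and \cite{Da}, we use them only in auxiliary systems, and we keep finitely many stages of each.

\begin{proof}[Proof of the Main Theorem]
Let $\mathcal H_n$ be the linear span of the indicators of the $n$-levels, and put
$$
\mathcal F_n:=\bigoplus_{j=0}^n\mathcal H_n^{\odot j}.
$$
These finite dimensional spaces increase, and their union is dense in the space of $\exp U_T$. The space $\mathcal F_n$, with its inner product, depends only on $C_1,h_1,\dots,C_n,h_n$.

Choose $C_1,h_1$ arbitrarily, subject to \eqref{stand}, and put $n_1:=1$. Suppose that the construction has been carried out up to $C_n,h_n$, where $n=n_l$.

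Let the $n$-th stage be an AT-stage. Continue provisionally with stages of the types $(a,(a+4)l)$, $a\ge0$, using each type infinitely often. All these provisional stages have $\kappa\le1/l$. Denote the resulting transformation by $T'$. By Lemmas \ref{type} and \ref{simple}, $\exp U_{T'}$ has a cyclic vector.

Fix an orthonormal basis of $\mathcal F_n$, and approximate each basis vector $w$ by a Laurent polynomial $\Phi_w$ in $\exp U_{T'}$ applied to the cyclic vector. Then approximate the cyclic vector by an element $v$ of some $\mathcal F_{n'}$, $n'>n$. This can be done so that
\begin{equation}\label{cyc}
\|w-\Phi_w(\exp U_{T'})v\|_2<\frac1{l\dim\mathcal F_n}\qquad\text{for every basis vector }w.
\end{equation}
The left-hand sides of \eqref{cyc} are functions of finitely many inner products $\langle U_{T'}^m1_{[f]_{n'}},1_{[f']_{n'}}\rangle$. By Lemma \ref{zero}(i), there is $n_{l+1}>n'$ such that these inner products are determined by $C_1,\dots,C_{n_{l+1}}$. Keep the provisional construction up to $C_{n_{l+1}},h_{n_{l+1}}$ and discard the rest. This completes the inductive step.

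Let $T$ be the transformation obtained after all the steps. For every $l$, the inequalities \eqref{cyc} hold with $T$ in place of $T'$. So the unit ball of $\mathcal F_{n_l}$ lies within $1/l$ of a cyclic subspace of $\exp U_T$. Recall that a unitary operator on a separable Hilbert space has a simple spectrum if every finite set of vectors lies arbitrarily close to some cyclic subspace (see \cite{KT}). Hence $T_*$ has a simple spectrum, by (P4).

For $n_l\le n<n_{l+1}$ we have $\kappa_n\le1/l$, since $n_l\ge l$. By Lemma \ref{zero}(ii) and (P3), $\widehat T_*$ is mixing of all orders, and so are its non-zero powers. These powers are AT by Corollary \ref{AT}. Both properties pass to factors, so (P5) yields the remaining assertions.
\end{proof}

\section{Stationary processes, generic suspensions and flows}

In this section $T$ is the transformation of $(X,\mu)$ given by the Main Theorem.

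\begin{corollary}
Every infinitely divisible law on $\R$ without Gaussian part is the one-dimensional marginal of a stationary infinitely divisible process which is AT and mixing of all orders. For each $\alpha\in(0,2)$ there is a non-degenerate stationary symmetric $\alpha$-stable process with these two properties.
\end{corollary}

\begin{proof}
We may assume that the law is not a point mass. Let $\vartheta$ be its L\'evy measure, and put $M:=(\R\setminus\{0\},\vartheta)$. Let $A:=[0]_0$, so that $\mu(A)=1$. On the Poisson space over $X\times M$, consider
$$
V(\omega):=\mathrm{const}+\int_{A\times\{|y|>1\}}y\,d\omega+\int_{A\times\{|y|\le1\}}y\,d(\omega-\mu\times\vartheta).
$$
By the L\'evy--Khintchine formula, $V$ has the given law for a suitable constant. The process $(V\circ(T\times\Id_M)_*^n)_{n\in\Z}$ is infinitely divisible, and it is a factor of $(T\times\Id_M)_*$. For $d\vartheta=|y|^{-1-\alpha}dy$ and zero constant, it is symmetric $\alpha$-stable.
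\end{proof}

Let $\mathrm{Aut}(X,\mu)$ be the group of $\mu$-preserving transformations with the weak topology. It is a Polish group.

\begin{corollary}
The transformations $S\in\mathrm{Aut}(X,\mu)$ for which $S_*$ is AT form a dense $G_\delta$.
\end{corollary}

\begin{proof}
The map $S\mapsto S_*$ is continuous. Indeed, for $A$ of finite measure, the counts $\omega(S^{-1}A)$ and $\omega(S'^{-1}A)$ differ with probability at most $\mu(S^{-1}A\triangle S'^{-1}A)$. Therefore, for fixed $\nu_1,\dots,\nu_l$ and $\epsilon$, the condition in the definition of AT defines an open set of $S$. It suffices to take rational $\epsilon$ and to take the $\nu_i$ from a countable norm dense family. So our set is a $G_\delta$.

It is invariant under conjugation and contains $T$. The conjugacy class of every aperiodic element is dense in $\mathrm{Aut}(X,\mu)$ \cite{CK}.
\end{proof}

\begin{corollary}
There is an infinite measure preserving flow whose Poisson suspension is mixing of all orders and is the flow of weights of an Araki--Woods factor of type $III_0$.
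\end{corollary}

\begin{proof}
Take the special flow over $T$ with roof function $1$. It is of zero type because $T$ is. So its Poisson suspension is mixing of all orders, as (P3) holds for flows as well. The time-one map of the suspension is $(T\times\Id_{[0,1)})_*$, and hence the suspension is AT.

Every properly ergodic flow is the flow of weights of a Krieger factor of type $III_0$ \cite{Kr}. Such a factor is an Araki--Woods factor if and only if its flow of weights is AT \cite{CW1}.
\end{proof}

\section{Concluding remarks}

\begin{enumerate}
\item Taking $M$ finite or countable in the Main Theorem, we see that all Cartesian powers of $T_*$ are AT. From the square on, they do not have a simple spectrum, so they are not of funny rank one (compare the questions discussed in \cite{DQ} and \cite{AL}). Thus the approximation in Section 4 cannot be replaced by an approximation with towers.

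\item We do not know whether an ergodic Poisson suspension can be of funny rank one. For $T_*$ itself, spectral multiplicity gives no obstruction.

\item We also do not know whether a Gaussian transformation, for instance a Gaussian--Kronecker one, can be AT. Step 5 in Section 3 uses the fact that the relevant points of a configuration are finite in number and lie in different intervals of $W$. We have no substitute for this in the Gaussian case.
\end{enumerate}

\end{document}
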